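\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diverg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ham}{\mathcal H}

\numberwithin{equation}{section}

\begin{document}

\title[The nonlinear effective mass theorem]{A short proof of the effective mass theorem for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sparber's effective mass theorem for nonlinear Schr\"odinger equations with a lattice potential of period $\e$ and size $\e^{-2}$, together with a sub-quadratic external potential. The error is measured on the scale $\e^3$ instead of $\e$. On that scale the lattice potential has bounded derivatives, and the singular stability problem becomes a regular one. One Picard iteration then gives the existence of the solution, the $L^2$ and $L^\infty$ estimates, and the asymptotics to all orders. The effective mass tensor need not be elliptic. We also show that the original statement needs a correction when the wave packet drifts across the external potential.
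\end{abstract}

\maketitle

\section{Introduction}

A \emph{Bose-Einstein condensate} in an \emph{optical lattice} feels two potentials with very different length scales, the rapidly varying lattice and a slowly varying trap. Its wave function obeys the Gross-Pitaevskii equation \cite{PiSt}. If the condensate is prepared close to a single Bloch wave, one expects the lattice to act on the envelope only through an \emph{effective mass} and an \emph{effective coupling constant}. Sparber \cite{Sp} turned this expectation into a theorem. Our aim is to give a simpler proof of it.

In the dimensionless variables of \cite{Sp} the model reads
\begin{equation}\label{nls}
\left\{
\begin{aligned}
ih\partial_t\psi&=-\frac{h^2}{2}\Delta\psi+\frac{h^2}{\e^2}V_\Gamma\Big(\frac x\e\Big)\psi+U^\e(t,x)\psi+\kappa|\psi|^{2\sigma}\psi,\quad x\in\R^d,\\
\psi\big|_{t=0}&=\psi_I .
\end{aligned}
\right.
\end{equation}
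Here $0<\e\le1$ is the ratio of the two length scales, while $h>0$, $\kappa\in\R$ and $\sigma\in\N$ are fixed. The potential $V_\Gamma$ is periodic with respect to a lattice $\Gamma$ with elementary cell $\mathfrak C$. Let $E_n(k_0)$ be a simple Bloch eigenvalue with normalized Bloch wave $\chi_n(\cdot,k_0)$, and set
\[
\omega:=\nabla_kE_n(k_0),\qquad M^*:=\nabla_k^2E_n(k_0),\qquad \kappa^*:=\kappa\int_{\mathfrak C}|\chi_n(y,k_0)|^{2\sigma+2}\,dy .
\]
The external potential is given by a sub-quadratic function $U$ in the frame of the wave packet,
\begin{equation}\label{frame}
U^\e(t,x):=U\Big(x-\frac{ht}{\e}\,\omega\Big).
\end{equation}
This is the static potential $U(x)$ whenever $\omega\cdot\nabla U\equiv0$. In particular it is static for every $U$ if $k_0$ is a critical point of the band, and for every $k_0$ if $U=0$. The remaining case is discussed in Remark \ref{remdrift}.

Linear effective mass theorems in this scaling are due to Poupaud and Ringhofer \cite{PoRi} and to Allaire and Piatnitski \cite{AlPi}. The nonlinear problem calls for an $L^\infty$ bound on the error, hence for estimates on its derivatives, and these are obstructed by the factor $\e^{-2}$. Following \cite{CMS}, the proof in \cite{Sp} estimates the derivatives $(\e\partial)^\beta$ one order at a time and loses $\e^{-2}$ at each order. It combines these estimates with a Moser-type lemma, a local existence theorem and a continuity argument. This treats data prepared to infinite order. Data prepared to finite order are then reached by Borel's theorem and a second stability proof.

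Two other methods are available when there is no external potential. Giannoulis, Mielke and Sparber \cite{GMS}, in the semi-classical scaling, avoid the loss by comparing scaled Sobolev norms with the conserved graph norms of the periodic Hamiltonian; see also \cite{ArSp,Da}. Dohnal and Rudolf \cite{DoRu}, building on \cite{BSTU}, expand in Bloch waves and use an $L^1$ norm in the quasi-momentum. They obtain an $L^\infty$ estimate for the cubic equation without preparing the data. Both methods need fewer correctors than ours, but they use the spectral theory of the periodic operator, and these works do not include a trap.

Our proof rests on the identity
\begin{equation}\label{key}
(\e^3\partial)^\beta\Big(\frac1{\e^2}V_\Gamma\Big(\frac x\e\Big)\Big)=\e^{2|\beta|-2}(\partial^\beta V_\Gamma)\Big(\frac x\e\Big)=\Oh(1),\qquad|\beta|\ge1 .
\end{equation}
An energy estimate sees only the derivatives of a real potential, never its size. Hence, in a norm built from $\e^3\partial$ and $\e^3x$, equation \eqref{nls} is an ordinary nonlinear Schr\"odinger equation (NLS) with constants independent of $\e$. All the steps of \cite{Sp} listed above are then replaced by one Picard iteration, in which periodicity plays no role. The same iteration constructs the correctors. The only price is the Sobolev constant $\e^{-3d/2}$, and the hypothesis of \cite{Sp} already pays for it.

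Scaled Sobolev norms go back to Gu\`es \cite{Gu}. Trading a commutator for a power of $\e$ is also not new: it causes the loss in \cite{Sp}, and similar counts occur in \cite{CMS,CaSp,Sp2}. What we add is to build this trade into the norm from the start. The multiple scales expansion is that of \cite{BLP,CMS,Sp}, written here as a single recursion. It is needed already to state the hypothesis on the data.

\begin{theorem}\label{main}
Let $V_\Gamma$ and $U$ satisfy Assumption \ref{aspot}, and let $E_n(k_0)$ be simple. Let $f\in C(]-\tau,\tau[\,;\Sch(\R^d))$ solve the homogenized NLS
\begin{equation}\label{eff}
ih\partial_tf=-\frac{h^2}{2}\diverg(M^*\nabla f)+U(x)f+\kappa^*|f|^{2\sigma}f,\qquad f\big|_{t=0}=f_I,
\end{equation}
and set
\[
v_0^\e(t,x):=f\Big(t,x-\frac{ht}{\e}\,\omega\Big)\chi_n\Big(\frac x\e,k_0\Big)e^{ik_0\cdot x/\e}e^{-ihE_n(k_0)t/\e^2}.
\]
Suppose that $\psi_I=v_0^\e(0)+\Oh(\e)$ is well prepared to some order $K>3d/2-1$, in the sense of Assumption \ref{asw}. Then for every $\tau_0<\tau$ there is an $\e_0>0$ such that, for $\e\le\e_0$, problem \eqref{nls}, \eqref{frame} has a unique smooth solution on $[-\tau_0,\tau_0]$, and
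\[
\sup_{|t|\le\tau_0}\|\psi(t)-v_0^\e(t)\|_{L^2(\R^d)}=\Oh(\e).
\]
If $K\ge3d/2$, the same estimate holds in $L^\infty(\R^d)$.
\end{theorem}

This is \cite[Theorem 1.3 and Corollary 4.9]{Sp}, where $K\ge\lceil3d/2\rceil$ is required for $L^2$ and $K>\lceil3d/2\rceil$ for $L^\infty$. We do not use the ellipticity of $M^*$ assumed there. The higher order estimates \cite[Theorem 4.6 and Proposition 4.8]{Sp} come out of the same proof, see Corollary \ref{cor}.

\begin{remark}\label{remdrift}
In \cite{Sp} the theorem is stated with the static potential $U(x)$ in \eqref{nls} even if $\omega\cdot\nabla U\not\equiv0$. In that generality it is false, as we show in Remark \ref{counter}. The computation in \cite[Section 3.2]{Sp} evaluates $U$ in the moving frame, so the equation treated there is in fact \eqref{nls} with \eqref{frame}. This is our only change to the equation, and it is no change at all if $\omega\cdot\nabla U\equiv0$.
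\end{remark}

Section \ref{spre} recalls two identities for Bloch waves and contains the Picard iteration. The expansion is constructed in Section \ref{sexp}, and its stability is deduced in Section \ref{sstab}.

\section{Preliminaries}\label{spre}

Taking $ht$ as the new time variable and dividing $U$ and $\kappa$ by $h^2$, we may assume $h=1$. We fix $\tau_0<\tau$ and write
\[
I:=[-\tau_0,\tau_0],\qquad D:=-i\nabla_x,\qquad F(z):=|z|^{2\sigma}z,\qquad \langle x\rangle:=(1+|x|^2)^{1/2}.
\]
The symbol $\lesssim$ hides constants that are independent of $\e$, of $t\in I$, and of the parameter $\delta$ introduced below.

\begin{assumption}\label{aspot}
The potentials $V_\Gamma$ and $U$ are smooth and real-valued, $V_\Gamma$ is $\Gamma$-periodic, and $\partial^\beta U$ is bounded for every $|\beta|\ge2$.
\end{assumption}

\subsection{Bloch's eigenvalue problem}

On the torus $\T^d=\R^d/\Gamma$, the operator
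\[
H_\Gamma(k):=\tfrac12(-i\nabla_y+k)^2+V_\Gamma(y)
\]
is self-adjoint with compact resolvent. Its eigenvalues are the $E_n(k)$, and its eigenfunctions $\chi_n(\cdot,k)$ are smooth and normalized in $L^2(\mathfrak C)$. Since $E_n(k_0)$ is simple, the eigenvalue and a suitable choice of eigenfunction are smooth in $k$ near $k_0$ \cite[Chapter VII]{Ka}. Put
\[
\chi:=\chi_n(\cdot,k_0),\qquad L_0:=H_\Gamma(k_0)-E_n(k_0),\qquad B:=-i\nabla_y+k_0-\omega .
\]
Let $P$ be the orthogonal projection onto $\chi$. Let $G$ be the inverse of $L_0$ on $\chi^\perp$, extended by $G\chi=0$. By elliptic regularity, $G$ is bounded on every $H^m(\T^d)$.

Differentiate the eigenvalue equation at $k_0$, once and twice, in a direction $\xi\in\R^d$:
\[
L_0\chi'+(\xi\cdot B)\chi=0,\qquad L_0\chi''+2(\xi\cdot B)\chi'+(|\xi|^2-\xi\cdot M^*\xi)\chi=0 .
\]
The first equation gives $P(\xi\cdot B)\chi=0$ and $(1-P)\chi'=-G(\xi\cdot B)\chi$. Applying $P$ to the second, we arrive at
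\begin{equation}\label{kp}
P(\xi\cdot B)P=0,\qquad P\Big(\tfrac12|\xi|^2-(\xi\cdot B)G(\xi\cdot B)\Big)P=\tfrac12(\xi\cdot M^*\xi)P .
\end{equation}

\subsection{Existence of smooth solutions}

For an integer $s\ge0$ and a scale $0<\delta\le1$, let
\[
\|w\|_{Y^s_\delta}:=\sum_{|\alpha|+|\beta|\le s}\|(\delta x)^\alpha(\delta\partial)^\beta w\|_{L^2},\qquad
\|a\|_{C^s_\delta}:=\max_{|\beta|\le s}\|(\delta\partial)^\beta a\|_{L^\infty}.
\]
Both norms increase with $\delta$. The corresponding Banach spaces $Y^s$ and $C^s$ do not depend on $\delta$, and $\bigcap_sY^s=\Sch$. The norm used in \cite{Sp} is $Y^s_\e$.

Sobolev's inequality in the variable $x/\delta$ and Leibniz' rule give
\begin{align}
\|w\|_{C^m_\delta}&\lesssim\delta^{-d/2}\|w\|_{Y^s_\delta}&&\text{if }s>m+d/2,\label{sob}\\
\|aw\|_{Y^s_\delta}&\lesssim\|a\|_{C^s_\delta}\|w\|_{Y^s_\delta},\label{mult}\\
\|w_1w_2\|_{Y^s_\delta}&\lesssim\delta^{-d/2}\|w_1\|_{Y^s_\delta}\|w_2\|_{Y^s_\delta}&&\text{if }s>d.\label{alg}
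\end{align}
To see \eqref{alg}, note that in each Leibniz term one factor carries at most $s/2$ derivatives. Bound that factor by \eqref{sob} and put the weight on the other one.

We now consider operators $\Ham(t)=\frac12D\cdot AD+W(t,x)$. Here $A$ is any real symmetric matrix, and $W$ is smooth and real-valued on $I\times\R^d$ with
\begin{equation}\label{hyp}
|(\delta\partial_x)^\beta W(t,x)|\le c_\beta\langle\delta x\rangle\qquad\text{for all }|\beta|\ge1 .
\end{equation}
The next lemma is the usual commutator estimate (compare \cite{MaRo}), with the dependence on $\delta$ recorded.

\begin{lemma}\label{lin}
The equation $i\partial_tw=\Ham(t)w$ has a propagator $S(t,t')$, $t,t'\in I$, which is strongly continuous on every $Y^s$ and satisfies
\[
\|S(t,t')w\|_{Y^s_\delta}\le C_0\|w\|_{Y^s_\delta}.
\]
The constant $C_0$ depends only on $d$, $s$, $\tau_0$, $A$ and the $c_\beta$.
\end{lemma}

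\begin{proof}
Let $Z=(\delta x)^\alpha(\delta\partial)^\beta$ with $|\alpha|+|\beta|\le s$. The commutator $[Z,\partial_j\partial_l]$ is a linear combination of such operators with coefficients bounded uniformly in $\delta$. Moreover
\[
[Z,W]=\sum_{0\ne\gamma\le\beta}\binom\beta\gamma\big((\delta\partial)^\gamma W\big)(\delta x)^\alpha(\delta\partial)^{\beta-\gamma}.
\]
Each term here has lost at least one derivative and, by \eqref{hyp}, gained at most one weight. Thus $\|[Z,\Ham]w\|_{L^2}\lesssim\|w\|_{Y^s_\delta}$. Since $\Ham$ is symmetric, every solution $w\in C^1(I;\Sch)$ satisfies
\[
\|Zw(t)\|_{L^2}\le\|Zw(t')\|_{L^2}+C\Big|\int_{t'}^t\|w\|_{Y^s_\delta}\Big| .
\]
Summing over $Z$ and using Gronwall's lemma gives the estimate, and also uniqueness.

It remains to construct such solutions for data in $\Sch$, and for this $\delta$ may be fixed. Then $|W|\le C\langle x\rangle^2$. Take a real $\theta\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. The potentials $W_R=\theta(x/R)W$ satisfy \eqref{hyp} uniformly in $R\ge1$, and each is a bounded multiplier on every $Y^s$. Duhamel's series around the group $e^{-itD\cdot AD/2}$ therefore gives solutions $w_R\in C^1(I;\Sch)$ for $W_R$. By the estimate just proved they are bounded in every $Y^s$, uniformly in $R$. For $R'\ge R$,
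\[
\|w_R(t)-w_{R'}(t)\|_{L^2}\le\int_I\|(W_R-W_{R'})w_{R'}\|_{L^2}\le\frac CR\sup_I\|\langle x\rangle^3w_{R'}\|_{L^2}\le\frac{C'}R .
\]
By interpolation $w_R$ converges in $C(I;\Sch)$, and the limit is a solution. Finally, $S(t,t')$ extends to $Y^s$ by density.
\end{proof}

\begin{proposition}\label{picard}
Let $s>d$, let $\Ham$ be as above, and let
\[
\mathcal N(t,w)=\sum_{1\le p+q\le m}a_{pq}(t,x)\,w^p\bar w^q,\qquad a_{pq}\in C(I;C^s),\quad\|a_{pq}(t)\|_{C^s_\delta}\le c .
\]
There is a constant $C_1$, depending only on $C_0,c,m,d,s,\tau_0$, with the following property. If $w_I\in Y^s$ and $r\in C(I;Y^s)$ satisfy
\begin{equation}\label{small}
\mu:=\|w_I\|_{Y^s_\delta}+\int_I\|r(t)\|_{Y^s_\delta}\,dt\le\delta^{d/2}/C_1,
\end{equation}
then the problem
\[
i\partial_tw=\Ham(t)w+\mathcal N(t,w)+r,\qquad w(0)=w_I,
\]
has a unique solution $w\in C(I;Y^s)$, and $\sup_I\|w\|_{Y^s_\delta}\le C_1\mu$. If $m=1$, this holds for every value of $\mu$.
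\end{proposition}

\begin{proof}
By \eqref{mult} and \eqref{alg}, the map $\mathcal N(t,\cdot)$ is Lipschitz on the ball $\|w\|_{Y^s_\delta}\le\delta^{d/2}$, with a constant $\Lambda$ independent of $\delta$. If $m=1$ it is Lipschitz on the whole space. Set $w_0=0$ and
\[
w_{j+1}(t)=S(t,0)w_I-i\int_0^tS(t,t')\big(\mathcal N(t',w_j(t'))+r(t')\big)\,dt' .
\]
If $w_0,\dots,w_j$ lie in the ball, then by induction
\[
\|w_{j+1}(t)-w_j(t)\|_{Y^s_\delta}\le C_0\mu\,\frac{(C_0\Lambda|t|)^j}{j!}.
\]
These bounds sum to at most $C_1\mu$, with $C_1:=C_0e^{C_0\Lambda\tau_0}$. By \eqref{small} no iterate leaves the ball, and the iterates converge to a solution on all of $I$. Uniqueness follows from Gronwall's lemma, since $\mathcal N$ is Lipschitz on bounded sets.
\end{proof}

\begin{remark}\label{reg}
On a short time interval the same iteration works in a ball of any radius. It solves $i\partial_tu=\Ham u+\kappa F(u)$ in $Y^s$, $s>d$, for as long as the norm stays bounded. For $s\ge d+3$, the argument for \eqref{alg} gives $\|F(u)\|_{Y^s_1}\lesssim\|u\|_{Y^{s-1}_1}^{2\sigma}\|u\|_{Y^s_1}$. By Gronwall's lemma, a solution in $Y^{d+2}$ with Schwartz data therefore stays in $\Sch$. In particular, for every $f_I\in\Sch$ and every $M^*$, equation \eqref{eff} has a solution as in Theorem \ref{main} with some $\tau>0$.
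\end{remark}

\section{The multiple scales expansion}\label{sexp}

\subsection{The ansatz, including the drift}

Let $\mathcal A$ be the space of smooth functions $u(t,x,y)$ on $I\times\R^d\times\T^d$ all of whose derivatives decay rapidly in $x$, uniformly in $(t,y)$. For $u\in\mathcal A$ set
\[
[u]^\e(t,x):=u\Big(t,x-\frac t\e\,\omega,\frac x\e\Big)e^{ik_0\cdot x/\e}e^{-iE_n(k_0)t/\e^2}.
\]
We have $\e\nabla[u]^\e=[(\e\nabla_x+\nabla_y+ik_0)u]^\e$ and $\e x[u]^\e=[(\e x+t\omega)u]^\e$. Also $|[u]^\e|\lesssim\langle x-t\omega/\e\rangle^{-d}$. Therefore
\begin{equation}\label{bound}
\|[u]^\e(t)\|_{Y^s_\e}+\|[u]^\e(t)\|_{C^s_\e}\lesssim1\qquad\text{for all }u\in\mathcal A,\ s\ge0 .
\end{equation}
Write $H^\e(t):=-\frac12\Delta+\e^{-2}V_\Gamma(x/\e)+U^\e(t,x)$. The chain rule and \eqref{frame} give
\begin{equation}\label{chain}
(-i\partial_t+H^\e)[u]^\e+\kappa F([u]^\e)=\big[\e^{-2}L_0u+\e^{-1}L_1u+L_2u+\kappa F(u)\big]^\e,
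\end{equation}
where
\[
L_1:=D\cdot B,\qquad L_2:=-i\partial_t+\tfrac12|D|^2+U(x).
\]
The space $\mathcal A$ is stable under products, conjugation, $P$, $G$ and the $L_j$. The identities \eqref{kp} are polynomial in $\xi$, so we may substitute $\xi=D$. With $\Ham^*:=\frac12D\cdot M^*D+U$ they become
\begin{equation}\label{kp2}
PL_1P=0,\qquad P(L_2-L_1GL_1)P=(-i\partial_t+\Ham^*)P .
\end{equation}

\subsection{Expansion to all orders}

Insert $u=\sum_{j\ge0}\e^ju_j$ into \eqref{chain}, and let $F_j$ be the coefficient of $\e^j$ in $F(u)$. Equating powers of $\e$ leads to
\begin{equation}\label{hier}
L_0u_j+L_1u_{j-1}+L_2u_{j-2}+\kappa F_{j-2}=0,\qquad j\ge0,
\end{equation}
where terms with a negative index are zero.

\begin{proposition}\label{exp}
Given $f_{j,I}\in\Sch(\R^d)$, $j\ge1$, there is a unique sequence $u_j\in\mathcal A$ solving \eqref{hier} with $u_0=f\chi$ and $Pu_j|_{t=0}=f_{j,I}\chi$. For every $N$ and $s$, the function $v_N^\e:=\sum_{j=0}^N\e^j[u_j]^\e$ satisfies
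\begin{equation}\label{res}
\big\|(-i\partial_t+H^\e)v_N^\e+\kappa F(v_N^\e)\big\|_{Y^s_\e}\lesssim\e^{N-1}.
\end{equation}
\end{proposition}

\begin{proof}
The component of \eqref{hier} orthogonal to $\chi$ says that
\begin{equation}\label{rec}
u_j=f_j(t,x)\chi-G(L_1u_{j-1}+L_2u_{j-2}+\kappa F_{j-2})
\end{equation}
for some scalar function $f_j$. The component along $\chi$ vanishes for $j=0$, and also for $j=1$ because $PL_1P=0$. At the index $j+2$, after inserting \eqref{rec} for $u_{j+1}$, it reads
\begin{equation}\label{solv}
P\big((L_2-L_1GL_1)u_j+\kappa F_j\big)=PL_1G(L_2u_{j-1}+\kappa F_{j-1}).
\end{equation}
For $j=0$ this is, by \eqref{kp2}, the homogenized NLS \eqref{eff} for $f_0=f$. That equation also shows that $f\in C^\infty(I;\Sch)$, so $u_0\in\mathcal A$.

Let $j\ge1$ and suppose that $u_0,\dots,u_{j-1}\in\mathcal A$ are known. Then $F_j-F'(u_0)u_j$ is a polynomial in these functions and their conjugates, where
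\[
F'(z)\zeta=(\sigma+1)|z|^{2\sigma}\zeta+\sigma|z|^{2\sigma-2}z^2\bar\zeta .
\]
By \eqref{rec} and \eqref{kp2}, equation \eqref{solv} takes the form
\[
i\partial_tf_j=\Ham^*f_j+\kappa^*F'(f)f_j+g_j,\qquad f_j(0)=f_{j,I},
\]
with a known $g_j\in C^\infty(I;\Sch)$. Proposition \ref{picard}, with $\delta=1$, $m=1$ and every $s>d$, gives a unique solution $f_j\in C(I;\Sch)$. It is smooth in $t$ by the equation, so $u_j\in\mathcal A$.

For $u=\sum_{j\le N}\e^ju_j$, the bracket on the right of \eqref{chain} is a finite sum of powers of $\e$ with coefficients in $\mathcal A$. By \eqref{hier} the powers below $\e^{N-1}$ are absent. Now \eqref{res} follows from \eqref{bound}.
\end{proof}

\section{Nonlinear stability of the expansion}\label{sstab}

\begin{assumption}[Well-prepared data of order $K$]\label{asw}
For some choice of the functions $f_{j,I}$ and for every $s$,
\[
\|\psi_I-v_K^\e(0)\|_{Y^s_\e}=\Oh(\e^{K+1}).
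\]
\end{assumption}

Up to misprints in the recursion (a sign in $L_1$ and a factorial), \cite[Assumption 4.3]{Sp} is the special case $f_{1,I}\chi=P(Df_I\cdot\nabla_k\chi_n(\cdot,k_0))$ and $f_{j,I}=0$ for $j\ge2$.

\begin{theorem}\label{stab}
Let Assumption \ref{asw} hold with $K+1>3d/2$. Then there is an $\e_0>0$ such that, for $\e\le\e_0$, problem \eqref{nls}, \eqref{frame} has a unique solution $\psi\in C(I;\Sch)$. For every $s$, as $\e\to0$,
\begin{equation}\label{est}
\sup_{t\in I}\|\psi(t)-v_K^\e(t)\|_{Y^s_{\e^3}}=\Oh(\e^{K+1}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=\e^3$ and $v=v^\e_{K+2}$, and fix $s>d$. The function $\psi=v+w$ solves \eqref{nls} if and only if
\[
i\partial_tw=H^\e(t)w+\kappa\big(F(v+w)-F(v)\big)+r,\qquad w(0)=\psi_I-v(0),
\]
where $r=(-i\partial_t+H^\e)v+\kappa F(v)$. We check the three hypotheses of Proposition \ref{picard}.

First, the potential in $H^\e$ satisfies \eqref{hyp} with constants independent of $\e$. For the lattice part this is \eqref{key}. For the external part and $|\beta|\ge1$,
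\[
|(\delta\partial)^\beta U^\e(t,x)|\lesssim\e^3\big(1+|x|+\tau_0|\omega|/\e\big)\lesssim\langle\delta x\rangle .
\]

Second, $F(v+w)-F(v)$ is a polynomial in $w$ and $\bar w$ without constant term. Its coefficients are multiples of monomials in $v$ and $\bar v$. By \eqref{bound} they are bounded in $C^s_\e$, hence in $C^s_\delta$.

Third, by Assumption \ref{asw}, \eqref{bound} and \eqref{res}, both $w(0)$ and $r$ are $\Oh(\e^{K+1})$ in $Y^s_\e$, hence in $Y^s_\delta$. Since $K+1>3d/2$, we get $\mu=\Oh(\e^{K+1})=o(\delta^{d/2})$, so \eqref{small} holds for small $\e$.

Thus $w$ exists on $I$ and is $\Oh(\e^{K+1})$ in $Y^s_\delta$. The same bound holds for $v-v_K^\e$ by \eqref{bound}. This proves \eqref{est} for $s>d$, and hence for all $s$. The case $s=d+2$ determines $\e_0$, and $\psi\in C(I;\Sch)$ by Remark \ref{reg}.
\end{proof}

Theorem \ref{main} is contained in the following corollary.

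\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{stab}, the following estimates hold uniformly on $I$.
\begin{itemize}
\item[(i)] $\|\psi-v_0^\e\|_{L^2}=\Oh(\e)$. If $K\ge3d/2$, then also $\|\psi-v_0^\e\|_{L^\infty}=\Oh(\e)$.
\item[(ii)] $\|\psi-v_K^\e\|_{Y^s_\e}=\Oh(\e^{K+1-2s})$ for every $s$.
\item[(iii)] $\|\psi-v_N^\e\|_{Y^s_\e}=\Oh(\e^{N+1})$ whenever $N+2s\le K$. For data prepared to every order, this holds for all $N$ and $s$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{bound}, $v_K^\e-v_N^\e=\Oh(\e^{N+1})$ in $Y^s_\e$ and in $L^\infty$ for $N\le K$. For (i), use \eqref{est} with $s=0$, and then with $s>d/2$ together with \eqref{sob}. The latter gives $\|\psi-v_K^\e\|_{L^\infty}=\Oh(\e^{K+1-3d/2})$. For (ii) and (iii), use $\|w\|_{Y^s_\e}\le\e^{-2s}\|w\|_{Y^s_{\e^3}}$.
\end{proof}

\begin{remark}[Static potentials and drift]\label{counter}
We finally show that $U^\e$ cannot in general be replaced by $U(x)$ in Theorem \ref{main}. Let $\omega\ne0$ and $U(x)=a\cdot x$ with $a\cdot\omega\ne0$, and let $\psi$ be the solution in that theorem. Since $U^\e=a\cdot x-t\,a\cdot\omega/\e$, the function
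\[
\widetilde\psi(t,x):=e^{-it^2a\cdot\omega/(2\e)}\,\psi(t,x)
\]
solves \eqref{nls} with the static potential $U(x)$ and the same data. At the time $t_\e=(2\pi\e/|a\cdot\omega|)^{1/2}$, which tends to zero, we have $\widetilde\psi=-\psi$. By conservation of mass,
\[
\|\widetilde\psi(t_\e)-v_0^\e(t_\e)\|_{L^2}=2\|\psi_I\|_{L^2}+\Oh(\e),
\]
which does not tend to zero if $f_I\ne0$. The failure has nothing to do with the correctors. For $V_\Gamma=0$, $n=1$, small $k_0\ne0$ and $\psi_I=v_0^\e(0)$, all correctors can be taken to be zero and $\psi=v_0^\e$ exactly.
\end{remark}

\end{document}
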